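\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\length}{length}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title[Limits of plane Cremona maps]{Limits of plane Cremona maps and birational triviality in families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14E07, 14E05, 14D06, 13A18}
\keywords{Cremona map, degeneration, rectifiable curve, N\'eron blow-up, birationally trivial family}

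\begin{abstract}
When a family of plane Cremona maps degenerates, its defining forms may acquire a common factor and the limit map may cease to be birational. We determine which curves occur in such factors and which maps occur as limits. The main theorem says that if a limit of Cremona transforms of an irreducible curve has a component that is not Cremona equivalent to a line, then the limit map is birational and carries the curve onto that component. We also obtain a sharp degree bound for the common factors, and a complete criterion for a family of rational surfaces to be birationally trivial at a given fiber. Triviality can fail although all fibers are rational, which answers a question of Bogomolov, B\"ohning and Graf von Bothmer.
\end{abstract}

\maketitle

\section*{Introduction}

This paper is about what happens to a birational map at the boundary of a family of maps of fixed degree.

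Degree bounds for a birational map and its inverse, such as those of Gabber \cite{BCW} and of Hassanzadeh and Simis \cite{HS}, place birational maps in algebraic families. An application pointed out in \cite{HS} is the theorem of Bogomolov, B\"ohning and Graf von Bothmer \cite{BBV}: over $\mathbb{C}$, a family of mutually birational varieties becomes birationally trivial on a finite cover of a dense open set of the base. Degree bounds do not say what becomes of the trivializing maps outside this open set. Accordingly, \cite[Question 4.1]{BBV} asks whether the trivialization can always be made to extend to a prescribed fiber. This would be a birational form of the Fischer--Grauert theorem.

The difficulty is already present for plane Cremona maps. In the limit, the three defining forms may acquire a common factor, which we call the \emph{fixed part}, and the remaining map need not be dominant. Blanc and Furter \cite{BF} traced the failure of the Cremona group to be an ind-group to this drop in degree. The numerical types of the maps involved have been studied by Bisi, Calabri and Mella \cite{BCM} and by Blanc and Calabri \cite{BC}. As for the curves that appear, a theorem of Matsusaka \cite[IV.1.6]{Ko} shows that the components of the fixed part are rational. We know of no earlier restriction beyond this one.

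Call an irreducible plane curve \emph{rectifiable} if it is Cremona equivalent to a line. From degree six on, most rational curves are not rectifiable. Our main result (Theorem~\ref{Tmain}) is the following. \emph{Let $C$ be an irreducible plane curve and $g_t$ a family of Cremona maps. If the limit of the curves $g_t(C)$ has a nonrectifiable component $\Gamma$, then the limit $g_0$ of the maps is birational, $\Gamma=g_0(C)$, and $\Gamma$ has multiplicity one.} In particular, every component of a limit of rectifiable curves is rectifiable.

This leads to a description of the boundary (Theorem~\ref{Tlimits}). The curves that occur in fixed parts are exactly the rectifiable ones. The limits of Cremona maps are exactly the Cremona maps, the constant maps, and the maps $(x,y)\mapsto(\varphi(x),0)$ composed on both sides with Cremona maps. If maps of degree $d$ tend to the identity, the components of the fixed part have degree at most $\sqrt{d-1}$, and this is sharp (Theorem~\ref{Tdegree}).

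The same method decides exactly when a family of rational surfaces is birationally trivial at a given fiber (Theorem~\ref{Ttrivial}). The answer to the question from \cite{BBV} turns out to be negative, already for a pencil of sextic surfaces in $\pp^3$ all of whose members are rational. This is in contrast with the affine case, where Sathaye's theorem \cite{Sa} gives triviality for families of affine planes over a discrete valuation ring containing $\mathbb{Q}$. See also Furter \cite{F} for limits of coordinates of the affine plane.

The proofs rest on one invariant. A valuation on a degenerating rational surface determines, in each system of coordinates, a finite sequence of two-dimensional regular local rings. Such sequences are classical: they are the quadratic transforms of Zariski and Abhyankar \cite{Ab}, the blow-ups of N\'eron \cite[\S3.2]{BLR}, and a geometric form of MacLane's augmented valuations \cite{Mac}. The new point is that the rings in the sequence that correspond to nonrectifiable curves do not depend on the coordinates. We prove this with the Noether--Castelnuovo theorem, so the argument is confined to dimension two.

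The paper has two sections. The first fixes terminology and collects three elementary lemmas on valuations.

The second has five subsections. The first constructs the invariant, and the second derives the main theorems on limits. The third proves the degree bound, and the fourth treats birational triviality. The last compares families with infinitesimal deformations: it identifies the curves along which the velocity of a family of Cremona maps can have a pole.

\section{Setup and terminology}

\subsection{Families and their limits}

Throughout, $k$ is an algebraically closed field of characteristic zero and $K=\bigcup_n k((t^{1/n}))$ is the algebraically closed field of Puiseux series. The letter $L$ denotes a subfield $k((s))$ with $s=t^{1/n}$, and $R=k[[s]]$. A bar denotes the residue of an element under the valuation at hand.

A \emph{family of Cremona maps} is an element $g\in\Bir(\pp^2_K)$. An algebraic family over a punctured curve gives one by expansion at the puncture. The map $g$ is defined over some $L$, and has a representative $(F_0:F_1:F_2)$ by forms in $R[x_0,x_1,x_2]$ without common factor. Write
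$$\bar F_i=\Phi\, G_i,\qquad \gcd(G_0,G_1,G_2)=1 .$$
We call $\Phi$ the \emph{fixed part} of $g$, and the rational map $g_0=(G_0:G_1:G_2)$ its \emph{limit}. The \emph{limit} of a curve in $\pp^2_K$ is the divisor of $\bar F$, where $F$ is an equation of the curve with integral coefficients, at least one of which is a unit.

The image of a curve under a Cremona map always means its strict transform. A curve over $k$ is also viewed as a curve over $K$.

\subsection{Rectifiable curves}\label{Srect}

A $k$-algebra is called \emph{linear} if it is isomorphic to $k[a,b]_{(b)}$, where $a,b$ are indeterminates. An isomorphism between local rings of plane curves extends to a Cremona map. Hence an irreducible curve $\Gamma\subset\pp^2_k$ is rectifiable if and only if $\cO_{\pp^2,\Gamma}$ is linear.

Let $S\to\pp^2$ be a sequence of blow-ups on which the strict transform $\tilde\Gamma$ is smooth. The number $h^0(S,2K_S+\tilde\Gamma)$ is unchanged by further blow-ups, so it is a Cremona invariant, and it vanishes for a line. If $\Gamma$ has degree $d$ and only nodes, then $2K_S+\tilde\Gamma$ is the pullback of $\cO(d-6)$ to the blow-up of the nodes. Thus \emph{a nodal rational curve of degree $d\geq6$ is not rectifiable}.

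Conversely, a rational curve with $|2K_S+\tilde\Gamma|=\emptyset$ is rectifiable, by a theorem of Coolidge, Mohan Kumar and Murthy \cite{KM}. We do not use this in the proofs, but it makes all the criteria below effective.

\subsection{Valuative recap}

Put $\mathbb{F}=K(x,y)$. A \emph{system of coordinates} is a pair $(u,z)$ with $\mathbb{F}=K(u,z)$. Its \emph{Gauss valuation} assigns to a polynomial in $u,z$ the least value of its coefficients. This is the only extension of the valuation of $K$ for which $u,z$ are integral with algebraically independent residues. Its residue field is $k(\bar u,\bar z)$. The same terms apply over $L$ and in one variable.

A valuation is \emph{centered on the curve} $\{\gamma=0\}$ in the coordinates $(x,y)$ if $x,y$ are integral and the ideal of relations between $\bar x,\bar y$ over $k$ is generated by the irreducible polynomial $\gamma$.

\begin{lem}\label{Lone}
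\begin{enumerate}[{\rm (a)}]
\item A valuation $v$ of $L(u)$ with value group $\mathbb{Z}$ that extends the $s$-adic valuation is the Gauss valuation of $(u-c)/s^m$ for some $m\in\mathbb{Z}$ and $c\in k[s,s^{-1}]$.
\item A valuation $\eta$ of $K(a)$ that extends the valuation of $K$, and whose residue field is larger than $k$, is the Gauss valuation of $(a-c)/e$ for some $c\in K$ and $e\in K^*$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Since $L$ is complete and $u\notin L$, the values $v(u-c)$ for $c\in L$ have a maximum $m$. We may truncate a $c$ that attains it. By maximality, the residue of $(u-c)/s^m$ is not in $k$, so it is transcendental.

(b) Let $h$ have transcendental residue. On $K(h)$ the value group is $\mathbb{Q}$. As $K(a)$ is finite over $K(h)$, its value group is also $\mathbb{Q}$. So $h$ is a unit of $K$ times a product of powers of units of the form $(a-c_i)/e_i$. One of these has transcendental residue.
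\end{proof}

A valuation $v$ of $L(x,y)$ is \emph{admissible} if it has value group $\mathbb{Z}$, extends the $s$-adic valuation, and has residue field of transcendence degree $2$ over $k$. Gauss valuations over $L$ are admissible.

Fix an admissible $v$, with valuation ring $\cO_v$. A \emph{center} of $v$ is a two-dimensional regular local $R$-algebra $(\Lambda,\fm,\kappa)$ that has fraction field $L(x,y)$, is dominated by $\cO_v$, and has residue field $\kappa$ of transcendence degree $1$ over $k$. Since $v(s)=1$, we have $s\notin\fm^2$. Hence $\fm=(s,f)$ for some $f$, and $\Lambda/s\Lambda$ is a discrete valuation ring. We call the center \emph{linear} if $\Lambda/s\Lambda$ is linear.

The \emph{N\'eron blow-up} $\Lambda^+$ is the localization of $\Lambda[\fm/s]=\Lambda[f/s]$ at the prime of elements of positive value. The ring $\Lambda[f/s]/(s)$ is a polynomial ring $\kappa[Z]$. So either $\Lambda^+=\cO_v$, or $\Lambda^+$ is again a center, with residue field finite over $\kappa$. Iterating, we get the \emph{N\'eron sequence} $\Lambda\subset\Lambda^+\subset\Lambda^{++}\subset\cdots$. We set
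$$\cN(\Lambda)=\{\text{nonlinear centers in the N\'eron sequence of }\Lambda\},\qquad \cN(\cO_v)=\emptyset .$$
The elements of $\cN(\Lambda)$ are actual subrings of $L(x,y)$, not isomorphism classes.

\begin{lem}\label{Lfinite}
Every N\'eron sequence reaches $\cO_v$ after finitely many steps.
\end{lem}

\begin{proof}
Take $p,q\in\Lambda$ such that $p/q$ is a unit of $\cO_v$ with residue transcendental over $\kappa$. Then $p,q\in\fm$, so $p/s$ and $q/s$ lie in $\Lambda^+$. If $\Lambda^+$ is a center, the argument repeats. It can repeat at most $v(q)$ times.
\end{proof}

The next lemma replaces a valuation on a curve by a nearby admissible valuation.

\begin{lem}\label{Lthick}
Let $\Lambda$ be a two-dimensional regular local $R$-algebra with fraction field $L(x,y)$ and maximal ideal $(s,f)$, whose residue field $\kappa$ has transcendence degree $1$ over $k$. For $N\geq1$, the ring $\Lambda[f/s^N]_{(s)}$ defines an admissible valuation $v_N$ with the following properties.
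\begin{enumerate}[{\rm (a)}]
\item The centers in the N\'eron sequence of $\Lambda$ are $\Lambda=\Lambda_0,\dots,\Lambda_{N-1}$, and $\Lambda_i/s\Lambda_i\simeq\kappa[Z]_{(Z)}$ for $i\geq1$.
\item If $h\in\Lambda_{(f)}$ is congruent modulo $f$ to $h_0\in\Lambda$, then $v_N(h-h_0)>0$ for $N\gg0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $i\geq1$ we have $\Lambda[f/s^i]\simeq\Lambda[Z]/(s^iZ-f)$, and this is $\kappa[Z]$ modulo $s$. So $v_N$ is admissible, $v_N(f)=N$, and $\Lambda_i$ is the localization of $\Lambda[f/s^i]$ at $(s,f/s^i)$. This gives (a).

For (b), write $h-h_0=fP/Q$ with $P,Q\in\Lambda$ and $Q\notin(f)$. Modulo $f$, the element $Q$ is $s^q$ times a unit. For $N>q$ we get $v_N(Q)=q$, and so $v_N(h-h_0)\geq N-q$.
\end{proof}

\section{Degenerations of plane Cremona maps}

\subsection{The invariant}

Let $v$ be an admissible valuation of $L(u,z)$. By Lemma~\ref{Lone}(a), $A_u=\cO_v\cap L(u)$ is a discrete valuation ring with uniformizer $s$, and its residue field is a rational function field in one variable over $k$. We say that $u$ is \emph{normalized} if $v(u)=0$ and $\bar u\notin k$. In that case $A_u=R[u]_{(s)}$.

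Consider the projective line over $A_u$ with coordinate $z$. Let $\Lambda(u,z)$ be its local ring dominated by $\cO_v$. It is a localization of $A_u[z]$ or of $A_u[1/z]$, and it is either $\cO_v$ or a center. Two cases will recur:
\begin{itemize}
\item If $v$ is the Gauss valuation of $(u,z)$, then $\Lambda(u,z)=\cO_v$.
\item If $u$ is normalized and $v$ is centered on $\Gamma=\{\gamma=0\}$ in the coordinates $(u,z)$, then $\Lambda(u,z)=R[u,z]_{(s,\gamma)}$. This center is linear if and only if $\Gamma$ is rectifiable.
\end{itemize}

\begin{thm}\label{Tinv}
Let $(x,y)$ and $(x',y')$ be two systems of coordinates of $\mathbb{F}$. For every sufficiently large $L$ one has $L(x,y)=L(x',y')$, and for every admissible valuation of this field,
$$\cN(\Lambda(x,y))=\cN(\Lambda(x',y')).$$
\end{thm}

\begin{proof}
Write $\cN(u,z)$ for $\cN(\Lambda(u,z))$.

\smallskip\noindent\emph{Step 1: $\cN(u,z)$ is unchanged when $z$ is replaced by its image under $\PGL_2(L(u))$.}
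By the elementary divisor theorem, this group is generated by $\PGL_2(A_u)$ and $z\mapsto z/s$. The subgroup $\PGL_2(A_u)$ does not change $\Lambda(u,z)$ at all.

Suppose $v(z)>0$. Then $\Lambda(u,z)=A_u[z]_{(s,z)}$. Modulo $s$ this is $k(a)[Z]_{(Z)}$, where $k(a)$ is the residue field of $A_u$, so it is a linear center. Its N\'eron blow-up is $\Lambda(u,z/s)$. Hence $\cN(u,z)=\cN(u,z/s)$.

Suppose $v(z)\leq0$. Then $v(s/z)>0$, and the previous case gives $\cN(u,s/z)=\cN(u,1/z)$. Inversion lies in $\PGL_2(A_u)$, so again $\cN(u,z/s)=\cN(u,z)$.

\smallskip\noindent\emph{Step 2: $\cN(u,z)=\cN(z,u)$.}
An affine change of $u$ over $L$ does not alter $\Lambda(u,z)$. By Step 1, it does not alter $\cN(z,u)$ either. The same holds for $z$. So by Lemma~\ref{Lone}(a) we may assume that $u$ and $z$ are both normalized. Then $\Lambda(u,z)$ and $\Lambda(z,u)$ are both the localization of $R[u,z]$ at the prime of elements of positive value.

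\smallskip\noindent\emph{Step 3.}
As $K$ is algebraically closed, the Noether--Castelnuovo theorem \cite[Chapter 8]{A} says that $\Bir(\pp^2_K)$ is generated by $\PGL_3(K)$ and $(u,z)\mapsto(1/u,1/z)$. The group $\PGL_3(K)$ is generated by the affine maps and $(u,z)\mapsto(1/u,z/u)$. All these maps are composites of the exchange $(u,z)\mapsto(z,u)$ and of maps that fix $u$ and act on $z$ through $\PGL_2(K(u))$.

Thus $(x,y)$ and $(x',y')$ are joined by a finite chain of the two kinds of moves treated above. Any $L$ that contains the coefficients of these moves will do.
\end{proof}

\begin{cor}\label{Cgauss}
Suppose that the Gauss valuation of one system of coordinates of $\mathbb{F}$ is centered on a curve $\Gamma$ in another system $(x,y)$. Then $\Gamma$ is rectifiable.
\end{cor}

\begin{proof}
If $\bar x\in k$, then $\Gamma$ is a line. Otherwise $x$ is normalized. Restrict the valuation to $L(x,y)$ for a large $L$. In the first system of coordinates $\cN$ is empty. By Theorem~\ref{Tinv}, the center $\Lambda(x,y)$ is linear.
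\end{proof}

\subsection{Main theorems}

We first pass from Gauss valuations to valuations on a rectifiable curve.

\begin{lem}\label{Lline}
Let $(a,b)$ and $(X,Y)$ be systems of coordinates of $\mathbb{F}$ with $X,Y\in K[a,b]_{(b)}$. Let $\eta$ be a valuation of $K(a)$ extending that of $K$. Suppose that $X(a,0)$ and $Y(a,0)$ are integral for $\eta$, and that their residues define a generic point of a curve $\Gamma$ over $k$. Then $\Gamma$ is rectifiable.
\end{lem}

\begin{proof}
By Lemma~\ref{Lone}(b) we may assume that $\eta$ is the Gauss valuation of $a$. Take $L$ large and apply Lemma~\ref{Lthick} to $\Lambda=R[a,b]_{(s,b)}$ and $f=b$. The valuation $v_N$ is the Gauss valuation of $(a,b/s^N)$. For $N\gg0$, it gives $X,Y$ the same residues that $\eta$ gives $X(a,0),Y(a,0)$. So it is centered on $\Gamma$ in the coordinates $(X,Y)$, and Corollary~\ref{Cgauss} applies.
\end{proof}

\begin{thm}\label{Tmain}
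Let $C\subset\pp^2_k$ be an irreducible curve, and let $g$ be a family of Cremona maps that does not contract $C$. Suppose that the limit of $g(C)$ has a nonrectifiable component $\Gamma$. Then the limit $g_0$ is birational, it maps $C$ birationally onto $\Gamma$, and $\Gamma$ has multiplicity one in the limit of $g(C)$.

In particular, every component of the limit of a curve that is rectifiable over $K$ is rectifiable over $k$.
\end{thm}

\begin{proof}
Choose affine coordinates $(x,y)$ on the source such that $C=\{f=0\}$ and $x$ is not constant on $C$. Let $(X,Y)$ be affine coordinates on the target, viewed in $\mathbb{F}=K(x,y)$ through $g$. Let $\gamma(X,Y)$ be the equation of $\Gamma$, and $F(X,Y)$ a primitive integral equation of $g(C)$.

Let $O$ be the valuation ring of $K$. The ring $O[X,Y]/(F)$ is a domain with fraction field $K(C)$. The maximal ideal of $O$ and $\gamma$ generate a prime ideal in it. Choose a valuation $\eta$ of $K(C)$ that dominates the localization at this prime. Then $\eta$ extends the valuation of $K$, and the residues of $X|_C$ and $Y|_C$ define a generic point of $\Gamma$. Neither residue is in $k$, because $\Gamma$ is not a line. Since $K(C)$ is finite over $K(X|_C)$, the value group of $\eta$ is $\mathbb{Q}$.

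\smallskip\noindent\emph{Claim: $\eta$ is trivial on $k(C)$.}
Otherwise its restriction is given by a point $p$ of the normalization of $C$. Blow up points over $k$ until the branch $p$ is smooth, working each time in a standard affine chart. This gives $a,b$ with $k(a,b)=k(x,y)$ such that $C$ is a curve in the $(a,b)$-plane, $b|_C$ is regular at $p$, and $a|_C$ is a uniformizer at $p$. In particular $\eta(a)>0$.

For each $M$ choose $\varphi_M\in k[a]$ such that $b-\varphi_M(a)$ vanishes to order at least $M$ at $p$. Then $\eta(b-\varphi_M(a))\geq M\eta(a)$. So for every $Q\in K[a,b]$ the value
$$\eta\bigl(Q(a,b)-Q(a,\varphi_M(a))\bigr)$$
tends to infinity with $M$.

Write $X$ and $Y$ as quotients of polynomials in $a,b$ whose denominators do not vanish on $C$. For $M\gg0$ these denominators do not vanish on $b=\varphi_M(a)$ either. Moreover $X(a,\varphi_M(a))$ and $Y(a,\varphi_M(a))$ are integral for $\eta$, with the same residues as $X|_C$ and $Y|_C$. Apply Lemma~\ref{Lline} to the coordinates $(a,b-\varphi_M(a))$ and the restriction of $\eta$ to $K(a)$. It shows that $\Gamma$ is rectifiable, a contradiction. This proves the claim.

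\smallskip
Now take $L$ as in Theorem~\ref{Tinv} for $(x,y)$ and $(X,Y)$, and containing the coefficients of $F$. Put $\Lambda_0=R[x,y]_{(s,f)}$. The discrete valuation ring $\Lambda_0/(f)$ is the localization of $R\otimes_kk(C)$ at $(s)$. By the claim, it is the valuation ring of $\eta$ on $L(C)$.

Let $v_N$ be the valuation that Lemma~\ref{Lthick} attaches to $\Lambda_0$. Then $\Lambda(x,y)=\Lambda_0$. For $N\gg0$, part (b) of the lemma shows that $v_N$ is centered on $\Gamma$ in the coordinates $(X,Y)$. Hence
$$T:=\Lambda(X,Y)=R[X,Y]_{(s,\gamma)}$$
is a nonlinear center. By Theorem~\ref{Tinv}, $T=\Lambda_i$ for some $i<N$.

Suppose $i\geq1$. Then $\cO_{\pp^2,\Gamma}=T/sT\simeq k(C)[Z]_{(Z)}$. So $k(C)(Z)$ is rational over $k$, and $C$ is rational by L\"uroth's theorem. But then $k(C)[Z]_{(Z)}$ is linear, a contradiction.

Therefore $T=\Lambda_0$. Reducing modulo $s$, we see that $g_0$ induces an isomorphism $\cO_{\pp^2,\Gamma}\simeq\cO_{\pp^2,C}$. So $g_0$ is birational and maps $C$ birationally onto $\Gamma$. Finally, $F$ and $f$ generate the same prime ideal of $T=\Lambda_0$. Hence $\bar F$ is a uniformizer along $\Gamma$.

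For the last statement, a rectifiable curve over $K$ is $g(C)$ for a line $C$ over $k$. A nonrectifiable component of its limit would be the image of $C$ under the Cremona map $g_0$, which is absurd.
\end{proof}

The theorem is a properness statement for the action of the Cremona group on nonrectifiable curves. Here is one way to put it.

\begin{cor}
An irreducible curve $C\subset\pp^2_k$ is nonrectifiable if and only if every family of Cremona maps $g$ with $g(C)=C$ has a birational limit.
\end{cor}

\begin{proof}
One direction is Theorem~\ref{Tmain}. For the other, if $C$ is given by $b=0$ in coordinates $(a,b)$ over $k$, take $(a,b)\mapsto(a,tb)$.
\end{proof}

We can now list the fixed curves and the limit maps.

\begin{thm}\label{Tlimits}
\begin{enumerate}[{\rm (a)}]
\item An irreducible curve occurs in the fixed part of some family of Cremona maps if and only if it is rectifiable. In that case the family can be chosen with the identity as its limit.
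\item A rational map $h:\pp^2_k\dasharrow\pp^2_k$ is the limit of a family of Cremona maps if and only if it is birational, or constant, or of the form $\alpha\circ h_\varphi\circ\beta$. Here $\alpha,\beta\in\Bir(\pp^2_k)$, and $h_\varphi(x,y)=(\varphi(x),0)$ with $\varphi\in k(x)\setminus k$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $g=(F_0:F_1:F_2)$. For a general linear form $\ell$ over $k$, the equation $\ell(F_0,F_1,F_2)=0$ defines the image of a line under $g^{-1}$. Its limit is given by $\Phi\cdot\ell(G_0,G_1,G_2)$. By Theorem~\ref{Tmain},
\begin{equation}\label{Efactors}
\text{every irreducible factor of }\ \Phi\cdot\ell(G_0,G_1,G_2)\ \text{ is rectifiable.}
\end{equation}

(a) Necessity is contained in \eqref{Efactors}. Conversely, let $\cO_{\pp^2,\Gamma}=k[a,b]_{(b)}$, and let $g$ be $(a,b)\mapsto(a+t/b,\,b)$. Its limit is the identity. If $\Gamma$ were not in the fixed part, $g$ would map the ring $k[[t]][a,b]_{(t,b)}$ into itself. But $a+t/b$ does not lie in this ring.

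(b) Let $h=g_0$ be nonconstant. Choose affine coordinates $(X,Y)$ on the target whose line at infinity does not contain the image of $h$. Let $w$ be the Gauss valuation of the coordinates $(x,y)$ of the source. Then $h=(\bar X,\bar Y)$.

If $h$ is dominant, $w$ is also the Gauss valuation of $(X,Y)$. Its residue field is then $k(\bar X,\bar Y)=k(x,y)$, and $h$ is birational.

Otherwise $w$ is centered on a curve in the coordinates $(X,Y)$. This curve is rectifiable by Corollary~\ref{Cgauss}. So $h=\alpha\circ(\psi,0)$ with $\alpha$ birational and $\psi\in k(x,y)\setminus k$. By L\"uroth's theorem, the algebraic closure of $k(\psi)$ in $k(x,y)$ is a field $k(u)$. Write $\psi=\varphi(u)$. A general fiber of $u$ is a component of a general fiber of $h$, so it is rational by \eqref{Efactors}. Thus $k(x,y)$ is a function field of genus zero over $k(u)$. By Tsen's theorem $k(x,y)=k(u,z)$ for some $z$, and we take $\beta=(u,z)$.

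Conversely, $h_\varphi$ is the limit of the Cremona map $(x,y)\mapsto(\varphi(x)+ty,\,tx)$, and we may compose this family with $\alpha$ and $\beta$. Constant maps are limits of linear maps.
\end{proof}

\subsection{Bounding the degree of the fixed curves}

\begin{thm}\label{Tdegree}
Let $g$ be a family of Cremona maps of degree $d$ whose limit is the identity. An irreducible curve of degree $e$ that occurs in the fixed part has multiplicity at least $e$ in it. Hence the degrees $e_1,\dots,e_r$ of the distinct components of the fixed part satisfy
$$e_1^2+\cdots+e_r^2\leq d-1 .$$
\end{thm}

\begin{proof}
Let $\Gamma=\{\gamma=0\}$ have degree $e$ and multiplicity $m\geq1$ in $\Phi$. In a suitable affine chart put $\Lambda=R[x,y]_{(s,\gamma)}$. The $F_i$ generate an ideal of $\Lambda$ that is primary to the maximal ideal. Let $S\to\Spec\Lambda$ be its normalized blow-up. Then $g$ becomes a morphism $S\to\pp^2_R$, and $g^*\cO(1)$ has positive degree on every exceptional curve.

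Let $W\simeq\Spec\cO_{\pp^2,\Gamma}$ be the strict transform of $s=0$. As $g_0$ is the identity, $g$ sends the closed point of $W$ to the generic point of $\Gamma$. Let $E$ be an exceptional curve through this closed point. It is a proper curve over $k(\Gamma)$.

The curve $E$ does not dominate $\pp^2_k$. Indeed, $g$ is birational, so only one valuation on the source corresponds to the Gauss valuation on the target, and it is the one given by $W$. Hence $g$ maps $E$ dominantly to $\Gamma$.

The induced morphism of normalizations $E^\nu\to\Gamma^\nu$ hits every closed point. If it missed one, its image would lie in an affine curve. It would then factor through the spectrum of the field $H^0(E^\nu,\cO)$, and $g^*\cO(1)$ would have degree zero on $E$.

Let $\ell$ be a general line over $k$, and let $D=g^{-1}(\ell_R)\subset S$. The line meets $\Gamma$ in $e$ distinct points, so $D$ meets $E$ in at least $e$ points. The Cartier divisor $D$ contains no component of $s=0$. So $\cO_D$ is finite over $\Lambda/(F_\ell)$, where $F_\ell=\ell(F_0,F_1,F_2)$, and the two rings agree away from the closed point. Since $s$ is a nonzerodivisor on both,
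$$m=\length_\Lambda \Lambda/(s,F_\ell)=\length_\Lambda\cO_D/s\cO_D\geq e .$$
The inequality in the statement follows because $\deg\Phi=d-1$.
\end{proof}

\begin{example}
The bound is attained for every $e$. For $e=1$, take three points over $R$ that are not collinear over $L$ and reduce to distinct points of a line $\ell$. The conics through them define a quadratic map $q$ with fixed part $\ell$. In a suitable basis its limit is the identity.

For $e\geq2$, let $j$ be a de Jonqui\`eres map of degree $e$ over $k$ such that $j^{-1}$ has general base points $p_0,\dots,p_{2e-2}$, with multiplicities $e-1,1,\dots,1$. Take $\ell$ general, so that $\Gamma=j^{-1}(\ell)$ has degree $e$, and take $q$ as above. The map $q$ is a local isomorphism at each $p_i$, and $q(p_i)$ reduces to $p_i$. The conditions imposed by these base points are independent. So $j^{-1}$ lifts to a de Jonqui\`eres map $j'$ over $R$ with base points $q(p_i)$.

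The family $g=j'\circ q\circ j$ has the identity as its limit. The net of $j'\circ q$ has degree $2e$ and multiplicities $e-1,1,\dots,1$ at the $p_i$. Therefore
$$\deg g=2e\cdot e-(e-1)^2-(2e-2)=e^2+1 .$$
The maps $j$ and $j'$ are local isomorphisms at the generic points of $\Gamma$ and $\ell$ respectively, while $q$ is undefined at the generic point of $\ell$. So $\Gamma$ lies in the fixed part of $g$. By Theorem~\ref{Tdegree}, the fixed part is exactly $e\Gamma$.
\end{example}

\subsection{Birational triviality at a given fiber}

Let $B$ be a smooth curve over $k$, and let $0\in B$ be a point with local parameter $s$. Let $\cX\to B$ be a flat family of integral surfaces whose generic fiber is rational over $k(B)$. If the geometric generic fiber is rational, this can be arranged by a finite base change.

We call the family \emph{birationally trivial at $0$} if there is a birational map $\cX\dasharrow\pp^2\times B$ over $B$ that is defined at the generic point of the fiber $X_0$ and induces a birational map $X_0\dasharrow\pp^2$.

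As $X_0$ is integral, it defines a discrete valuation $v$ of $k(\cX)$ with $v(s)=1$. By passing to $\cX_R$, this extends to an admissible valuation over $L=k((s))$. By Lemma~\ref{Lone}(a), there are generators $u,z$ of $k(\cX)$ over $k(B)$ that are regular along $X_0$ and whose restrictions $\bar u,\bar z$ are not both constant. Starting from any such pair, run the following procedure.
\begin{enumerate}[{\rm (1)}]
\item If $\bar u,\bar z$ are algebraically independent, stop with \emph{success}.
\item Otherwise they define a generic point of a plane curve $\Gamma$. If $\Gamma$ is not rectifiable, stop with \emph{failure}.
\item Otherwise choose a Cremona map $(a,b)$ over $k$ that takes $\Gamma$ onto the line $b=0$. Replace $(u,z)$ by $\bigl(a(u,z),\,b(u,z)/s\bigr)$ and return to (1).
\end{enumerate}

\begin{thm}\label{Ttrivial}
The procedure terminates, and the following conditions are equivalent:
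\begin{enumerate}[{\rm (a)}]
\item The procedure ends in success.
\item The family is birationally trivial at $0$.
\item There is a nonconstant morphism of smooth pointed curves $(B',0')\to(B,0)$ such that $\cX\times_BB'$ is birationally trivial at $0'$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose step (3) is reached, and let $\gamma$ be the equation of $\Gamma$. Then
$$R[u,z]_{(s,\gamma)}=R[a,b]_{(s,b)}$$
is a center of $v$. The new pair generates $k(\cX)$ over $k(B)$ and is regular along $X_0$, and $\bar a\notin k$. The corresponding localization of $R[a,b/s]$ is the N\'eron blow-up of this center. So the procedure terminates by Lemma~\ref{Lfinite}.

(a) $\Rightarrow$ (b). At the last step, $v$ is the Gauss valuation of $(u,z)$. Hence $k(X_0)=k(\bar u,\bar z)$, and $(u,z)$ is the required trivialization.

(b) $\Rightarrow$ (c) is clear.

(c) $\Rightarrow$ (a). The valuation defined by the fiber over $0'$ extends $v$, up to scaling. By (c), it is the Gauss valuation of some system of coordinates. If the procedure ended in failure at a pair $(u,z)$, this Gauss valuation would be centered on a nonrectifiable curve in the coordinates $(u,z)$. This contradicts Corollary~\ref{Cgauss}.
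\end{proof}

\begin{cor}\label{CBBV}
Let $\Gamma=\{f(x_0,x_1,x_2)=0\}$ be a nodal rational plane curve of degree $d\geq6$. The surfaces
$$X_t=\{f(x_0,x_1,x_2)=t\,x_3x_0^{d-1}\}\subset\pp^3,\qquad t\in\mathbb{A}^1,$$
form a flat projective family of integral rational surfaces. This family is not birationally trivial at $0$, and does not become so after any base change.
\end{cor}

\begin{proof}
For $t\neq0$ the equation is linear in $x_3$ with coprime coefficients, so $X_t$ is integral and rational. The fiber $X_0$ is the cone over $\Gamma$, so it too is integral and rational. The functions $x_1/x_0$ and $x_2/x_0$ generate $k(\cX)$ over $k(t)$, and on $X_0$ they define a generic point of $\Gamma$. By Section~\ref{Srect}, the procedure fails at once.
\end{proof}

\begin{rem}
Corollary~\ref{CBBV} answers \cite[Question 4.1]{BBV} in the setting in which it is posed, that of flat projective families of irreducible varieties. The fiber $X_0$ is singular. We do not know whether a counterexample exists among smooth projective families of higher dimension.
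\end{rem}

\subsection{Comparison with infinitesimal deformations}

Every rational vector field on the plane defines a birational automorphism over the dual numbers. Mumford \cite{Mu} asked about the fields that integrate to a family of Cremona maps; see also \cite{BF}. The more special fields whose own flow is birational are studied in \cite{MN}.

Let $g\in\Bir(\pp^2_{k((t))})$ have the identity as its limit. Its affine components expand in $k(x,y)[[t]]$ as
$$X=x+tP_1+t^2P_2+\cdots,\qquad Y=y+tQ_1+t^2Q_2+\cdots .$$
We call $P_1\partial_x+Q_1\partial_y$ the \emph{velocity} of $g$.

\begin{cor}\label{Cpoles}
None of the $P_i,Q_i$ has a pole along a nonrectifiable curve. An irreducible curve is a pole of the velocity of some family if and only if it is rectifiable.
\end{cor}

\begin{proof}
Let $\Gamma=\{\gamma=0\}$ be nonrectifiable. By Theorem~\ref{Tlimits}(a), $\gamma$ does not divide $\Phi$. So $X$ and $Y$ lie in $k[[t]][x,y]_{(t,\gamma)}$. The elements of this ring expand with coefficients in $\cO_{\pp^2,\Gamma}$.

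If instead $\cO_{\pp^2,\Gamma}=k[a,b]_{(b)}$, the family $(a,b)\mapsto(a+t/b,\,b)$ has velocity $b^{-1}\partial_a$, which has a pole along $\Gamma$.
\end{proof}

For instance, if $\gamma$ defines a sextic with ten nodes, the infinitesimal Cremona map $(x+\varepsilon/\gamma,\,y)$ does not extend to a family, although its polar curve is rational.

\begin{rem}
Our results concern the components one at a time, and they have to. Let $b_1,\dots,b_6$ be the equations of six general affine lines, and complete each $b_i$ to affine coordinates $(a_i,b_i)$. Compose the six families $(a_i,b_i)\mapsto(a_i+t/b_i,\,b_i)$. Velocities add, so the composite has a velocity with a pole along each line, and its fixed part contains their union $\Delta$. On the blow-up $S$ of the fifteen nodes of $\Delta$ we have $2K_S+\tilde\Delta\sim0$. So the obstruction of Section~\ref{Srect} does not vanish for $\Delta$, and no Cremona map contracts $\Delta$ to points. Thus Theorem~\ref{Tlimits}(a) does not come from a vanishing of adjoint systems for the fixed part as a whole.
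\end{rem}

\end{document}
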